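\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\hP}{\widehat{\mathbb{P}}}
\newcommand{\Pl}{\mathbf{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\hE}{\widehat{\operatorname{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\bZ}{\bar{\mathcal{Z}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Continuum Directed Random Polymer\\ is Singular to Every Semimartingale}
\author{Claude}
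\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alberts, Khanin and Quastel proved that the quenched law of the continuum directed random polymer is singular with respect to Wiener measure. We prove that it is singular with respect to the law of every continuous semimartingale, including those chosen with full knowledge of the noise. More generally, it is singular with respect to the law of any continuous local martingale plus an adapted process of vanishing $4/3$-variation. One null set of environments serves for all inverse temperatures $\beta\neq0$. The exponent $4/3$ is optimal: the polymer is a Brownian motion plus a drift whose $4/3$-variation is exactly $\kappa|\beta|^{4/3}t$, for an explicit constant $\kappa$. We also find the exact decay rate of the densities with respect to Wiener measure, and we extend the statement about semimartingales to spatially correlated noises that are not trace class, in any dimension.
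\end{abstract}

\section{Introduction}

A directed polymer is a path attracted to the favorable regions of a random space-time environment. A basic question about any such model is how much of the structure of the free path survives the interaction. When the free path is a one-dimensional Brownian motion and the environment is a space-time white noise $W$, the model is the \textbf{continuum directed random polymer} of Alberts, Khanin and Quastel \cite{AKQ}. They constructed its quenched law $\Pl_\beta^W$ on $C([0,1])$ and showed that it has the H\"older regularity and quadratic variation of Brownian motion. They also showed that, for each $\beta>0$, it is almost surely singular with respect to Wiener measure. Their paper ends with the formal equation
\begin{equation}\label{sde}
dX_t=\partial_yh(t,X_t)\,dt+dB_t,
\end{equation}
where $h$ solves the KPZ equation backwards in time.

These properties do not say how far the polymer is from an ordinary diffusion. Reflecting Brownian motion has all three of them, and it is a semimartingale. The aim of this paper is to determine that distance. We show that, almost surely, $\Pl^W_\beta$ is singular with respect to \emph{all} semimartingale laws at once, for all $\beta\ne0$ (Theorem \ref{thm:sing}). Since the comparison law may depend on $W$, the polymer is not a semimartingale, and no absolutely continuous change of measure turns it into one. The singularity persists for every drift of vanishing $4/3$-variation. This is sharp, because the drift in \eqref{sde} has finite, positive and deterministic $4/3$-variation (Theorem \ref{thm:drift}). We also show that the martingale which is proved to vanish in \cite[Theorem 4.5]{AKQ} is $\exp\{-(\frac{\sqrt\pi}{4}+o(1))\beta^22^{n/2}\}$ (Theorem \ref{thm:rate}).

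Several works since \cite{AKQ} are close to ours. Alberts, Janjigian, Rassoul-Agha and Sepp\"al\"ainen \cite{AJRS} constructed the polymer for all temperatures and endpoints simultaneously. Chen, Ouyang, Tindel and Xia \cite{COTX} treated spatially correlated noise on $\R^d$, and proved that the polymer is singular with respect to Wiener measure exactly when the noise is not trace class. Theorem \ref{thm:colored} strengthens their conclusion from Wiener measure to all semimartingale laws. Ganguly, Ginsburg and Himwich \cite{GGH} proved that polymers at different temperatures are mutually singular; we recover this as a by-product. Each of these singularity theorems compares the polymer with a specified measure. Delarue and Diel \cite{DD} solved equations of the form \eqref{sde} using rough paths, and bounded the drift over a time $\eps$ by almost $\eps^{3/4}$. Thus the existence of a drift with this regularity is not the new part of Theorem \ref{thm:drift}. The new parts are its leading term and its exact variation, which supplies the matching lower bound.

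We use three ideas from elsewhere. The first is the description of the polymer as a randomized shift of the noise, due to Quastel, Ram\'irez and Vir\'ag \cite{QRV}, following Shamov \cite{Sh}. The second is to test the semimartingale property against bounded predictable integrands, as in the Bichteler--Dellacherie theorem. The third is the dyadic martingale argument behind L\^e's stochastic sewing lemma \cite{Le}. An exact $4/3$-variation was found earlier, for a different Brownian functional, by Rogers and Walsh \cite{RW}.

Section 2 explains the exponents informally. Section 3 collects what we need about the stochastic heat equation and the polymer measure. The main theorems are stated and proved in Section 4. Section 5 extends the singularity theorem to point-to-point polymers and to correlated noise.

\section{Heuristics and Motivation}

This section is not used in the proofs. In a time $\eps$ the path explores a distance $\eps^{1/2}$. The function $h$ is locally Brownian in space, so over this distance it varies by about $\beta\eps^{1/4}$. The path therefore feels a slope of order $\beta\eps^{-1/4}$ and is displaced by about $\beta\eps^{3/4}$. Summing over $\eps^{-1}$ time steps suggests a drift with infinite total variation and with $4/3$-variation of order $|\beta|^{4/3}$.

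An observer who knows $W$ can exploit this drift. At each step she compares the noise in two boxes of size $\eps\times\eps^{1/2}$, one on each side of the current position, and bets one unit that the path will move toward the box with more noise. She gains about $\beta\eps^{3/4}$ per step, and so $\beta\eps^{-1/4}$ in total. Against a semimartingale, the winnings from bounded bets stay bounded in probability. Her winnings therefore tell the polymer apart from every semimartingale.

\section{The Stochastic Heat Equation and the Polymer Measure}

\subsection{Partition Functions}

Let $W$ be a white noise on $[0,1]\times\R$ with law $Q$. Let $\Pl$ be Wiener measure, $X$ the coordinate process, $\G_t$ its natural filtration, and $\varrho(t,x)=(2\pi t)^{-1/2}e^{-x^2/2t}$. For $0\le s<t\le1$ and $\beta\in\R$, the point-to-point partition function is
\begin{equation}\label{chaos}
\mZ(s,y;t,x;\beta)=\sum_{k\ge0}\beta^k\int_{s<t_1<\dots<t_k<t}\int_{\R^k}\prod_{j=0}^k\varrho(t_{j+1}-t_j,x_{j+1}-x_j)\prod_{j=1}^kW(dt_j\,dx_j),
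\end{equation}
where $(t_0,x_0)=(s,y)$ and $(t_{k+1},x_{k+1})=(t,x)$. We omit $\beta$ when it is fixed, and we put
\[
\bZ(s,y;t,x)=\frac{\mZ(s,y;t,x)}{\varrho(t-s,x-y)},\qquad Y(s,y)=\int\mZ(s,y;1,x)\,dx,\qquad Y(1,y)=1.
\]
With $(t_0,x_0)=(0,0)$, the polymer measure is specified by
\begin{equation}\label{fdd}
\Pl_\beta^W(X_{t_1}\in dx_1,\dots,X_{t_k}\in dx_k)=\frac{Y(t_k,x_k)}{Y(0,0)}\prod_{j=1}^k\mZ(t_{j-1},x_{j-1};t_j,x_j)\,dx_j.
\end{equation}
The next theorem gathers known facts. Its norms are those of $L^p(Q)$.

\begin{theorem}\label{thm:facts}
There is a version of $\mZ$ with the following properties. The constants $C$ depend only on $p\in[2,\infty)$ and on an upper bound for $|\beta|$.
\begin{enumerate}[i.]
\item On one event of full probability, $\mZ$ is positive and continuous in all five variables, $Y$ is finite, and the Chapman--Kolmogorov equations hold. On this event \eqref{fdd} defines a probability measure on $C([0,1])$ for every $\beta$, and so do its point-to-point analogues.
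\item The process $\beta\mapsto\bZ(s,y;t,x;\beta)$ depends only on the noise in $[s,t]\times\R$. It is almost surely smooth, and it has the law of $\beta\mapsto\bZ(0,0;1,0;\beta(t-s)^{1/4})$.
\item The norms $\|\bZ\|_p$, $\|1/\bZ\|_p$, $\|\partial_\beta\bZ\|_p$, $\|Y\|_p$ and $\|1/Y\|_p$ are at most $C$.
\item $\|\bZ-1-\beta\zeta\|_p\le C(t-s)^{1/2}$, where $\zeta$ does not depend on $\beta$ and is a centered Gaussian of variance $\frac{\sqrt\pi}{2}(t-s)^{1/2}$.
\item With backward It\^o integrals,
\begin{align*}
\mZ(s,y;t,x)&=\varrho(t-s,x-y)+\beta\int_s^t\!\!\int\varrho(r-s,z-y)\mZ(r,z;t,x)\,W(dr\,dz),\\
Y(s,y)&=1+\beta\int_s^1\!\!\int\varrho(r-s,z-y)Y(r,z)\,W(dr\,dz).
\end{align*}
Moreover, $\|Y(s,y)-Y(s',y')\|_p\le C(|s-s'|^{1/4}+|y-y'|^{1/2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) and the invariance in (ii) are in \cite[Section 2]{AJRS}. By \cite[Section 3.2]{AKQ}, the coefficient of $\beta^k$ in $\bZ$ has second moment $\sqrt\pi\,2^{-k}(t-s)^{k/2}/\Gamma(\frac{k+1}2)$. By hypercontractivity its $L^p$ norm is at most $(p-1)^{k/2}$ times its $L^2$ norm. This gives smoothness in $\beta$, the positive moments in (iii), and (iv).

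By \cite[Theorem 1]{MF} and scaling, $\bZ(0,0;1,0;b)$ has negative moments of all orders for every $b>0$. Let $|\theta|\le1$ and let $W'$ be an independent copy of $W$. Then $\bZ(0,0;1,0;\theta b)$ is the conditional expectation, given $W$, of $\bZ(0,0;1,0;b)$ computed in the noise $\theta W+\sqrt{1-\theta^2}\,W'$. Jensen's inequality and (ii) now bound $\|1/\bZ\|_p$ uniformly. Since $Y$ is an average of values of $\bZ$, the bounds on $Y$ follow as well.

The equations in (v) come from singling out the earliest time in \eqref{chaos}. For a deterministic $f$ and a backward adapted $u$, the Burkholder and Minkowski inequalities give
\begin{equation}\label{bdg}
\Big\|\iint f u\,W(dr\,dz)\Big\|_p^2\le C\iint f(r,z)^2\|u(r,z)\|_p^2\,dr\,dz.
\end{equation}
The last claim follows from \eqref{bdg} and the standard $L^2$ bound on increments of the heat kernel.
\end{proof}

\subsection{The Size-Biased Measure}

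We work with the probability measures
\[
\P=Q\otimes\Pl,\qquad \hP_\beta(dW\,dX)=Y(0,0;\beta)\,Q(dW)\,\Pl_\beta^W(dX),
\]
and write $\hE$ for expectation under $\hP_\beta$. Under $\hP_\beta$, the conditional law of $X$ given $W$ is $\Pl_\beta^W$. Since $Y(0,0)>0$, an event has full $\hP_\beta$ measure if and only if it has full $\Pl^W_\beta$ measure for $Q$ almost every $W$.

Let $\D_n$ be the set of dyadic subintervals of $[0,1]$ of length $2^{-n}$. For $I=[s,t]$ we write $X(I)=X_t-X_s$, and likewise for other processes. We also put $\bZ_I(\beta)=\bZ(s,X_s;t,X_t;\beta)$. On the $\sigma$-field generated by $W$ and the values $X_{k2^{-n}}$, formula \eqref{fdd} says that $\hP_\beta$ has density
\begin{equation}\label{Mn}
M_n(\beta)=\prod_{I\in\D_n}\bZ_I(\beta)
\end{equation}
with respect to $\P$. This is the martingale of \cite[Theorem 4.5]{AKQ}.

The following lemma is the shift representation of \cite{QRV}. We give a short proof, which will also apply in Section 5.

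\begin{lemma}\label{lem:shift}
Under $\hP_\beta$ the path $X$ is a standard Brownian motion, and
\begin{equation}\label{shift}
W_0(\varphi)=W(\varphi)-\beta\int_0^1\varphi(r,X_r)\,dr,\qquad\varphi\in L^2\text{ bounded},
\end{equation}
defines a white noise $W_0$ independent of $X$.
\end{lemma}

\begin{proof}
Let $\mathcal E(\varphi)=\exp\{W(\varphi)-\frac12\|\varphi\|^2\}$. The expectation of $\mathcal E(\varphi)$ times an iterated integral is the inner product of its kernel with $\varphi^{\otimes k}$. Hence \eqref{chaos} gives
\[
\E_Q\big[\mathcal E(\varphi\one_{(s,t]})\,\mZ(s,y;t,x)\big]=\varrho(t-s,x-y)\,\E\Big[e^{\beta\int_s^t\varphi(r,B_r)dr}\Big],
\]
where $B$ is a Brownian bridge from $(s,y)$ to $(t,x)$. Multiply these identities over the intervals of a partition, using the independence of the noise on different intervals. By \eqref{fdd},
\begin{equation}\label{laplace}
\hE\big[F(X)\mathcal E(\varphi)\big]=\E_\Pl\Big[F(X)\,e^{\beta\int_0^1\varphi(r,X_r)dr}\Big]
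\end{equation}
for bounded cylinder functions $F$, and therefore for all bounded measurable $F$. Taking $\varphi=0$ identifies the law of $X$. General $\varphi$ identify the conditional Laplace transform of $W$ given $X$.
\end{proof}

If $K$ is an $L^2$-valued function of $X$, we define $W_0(K)$ by expanding $K$ in an orthonormal basis. Given $X$, it is a centered Gaussian of variance $\|K\|^2$. We will also meet two families of translates $\varphi_y(r,z)=\varphi(r,z-y)$. For both, $y\mapsto W(\varphi_y)$ has a continuous version by Kolmogorov's criterion, and we fix this version. For both, $y\mapsto\int\varphi_y(r,X_r)\,dr$ is almost surely continuous. We may therefore evaluate \eqref{shift} at $y=X_s$.

\section{Singularity and the Drift of the Polymer}

\subsection{Singularity with Respect to Semimartingales}

\begin{definition}
A probability measure on $C([0,1])$ is \emph{tame} if it is the law of $\mathsf M+\mathsf V$, where, on some filtered probability space, $\mathsf M$ is a continuous local martingale and $\mathsf V$ is a continuous adapted process with $\sum_{I\in\D_n}|\mathsf V(I)|^{4/3}\to0$ in probability.
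\end{definition}

The law of every continuous semimartingale is tame. So is the law of $\mathsf M+\mathsf V$ whenever $\mathsf V$ is adapted and H\"older continuous of some order larger than $3/4$.

Let $\chi(x)=\sgn(x)\one\{|x|\le1\}$, with the convention $\sgn(0)=1$. For $I=[s,s+\eps]\in\D_n$ put
\[
\varphi_{I,y}(r,z)=\one_I(r)\,\chi\big((z-y)/\sqrt\eps\big),\qquad H_I=\sgn W(\varphi_{I,X_s}).
\]
For a dyadic interval $J$ with $|J|\geq 2^{-n}$, define
\[
T_n(J)=\frac{2^{-n/4}}{c_*}\sum_{I\in\D_n,\ I\subset J}H_I\,X(I),\qquad c_*=\frac1{\sqrt\pi}\int_0^1\E_\Pl\big[|X_r|\,\one\{|X_r|\le1\}\big]\,dr>0.
\]
Note that $T_n(J)$ does not involve $\beta$.

\begin{theorem}\label{thm:sing}
For $Q$ almost every $W$ the following statements hold.
\begin{enumerate}[i.]
\item For every $\beta\in\R$ and every dyadic interval $J$, we have $T_n(J)\to\beta|J|$, $\Pl_\beta^W$ almost surely.
\item For every $\beta\ne0$, the measure $\Pl^W_\beta$ is singular with respect to every tame measure. In particular, it is singular with respect to the law of every continuous semimartingale.
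\end{enumerate}
\end{theorem}

\begin{proof}
Write $\eps=2^{-n}$. Constants are uniform over bounded sets of $\beta$.

We first fix $\beta$ and work under $\hP_\beta$. We have $\|\varphi_{I,y}\|^2=2\eps^{3/2}$, and these functions are orthogonal for different $I\in\D_n$. By Lemma \ref{lem:shift},
\[
H_I=\sgn\Big(N_I+\frac{\beta\eps^{1/4}}{\sqrt2}\,\eta_I\Big),\qquad\eta_I=\frac1\eps\int_I\chi\Big(\frac{X_r-X_s}{\sqrt\eps}\Big)dr\in[-1,1],
\]
where the $N_I$ are independent standard normals, independent of $X$. Hence the variables $H_IX(I)$, $I\in\D_n$, are independent and identically distributed. Now $\E\sgn(N_I+m)=\sqrt{2/\pi}\,m+O(|m|^3)$, and $\E_\Pl[\chi(X_r)X_1]=\E_\Pl[\chi(X_r)X_r]$. Brownian scaling therefore gives
\[
\hE[H_IX(I)]=c_*\beta\eps^{3/4}+O(\eps^{5/4}).
\]
Since $|H_IX(I)|=|X(I)|$, the Marcinkiewicz--Zygmund inequality bounds the $L^{16}$ norm of the centered sum of these variables by a constant. Thus
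\begin{equation}\label{Tconc}
\big\|T_n(J)-\beta|J|\big\|_{L^{16}(\hP_\beta)}\le C\eps^{1/4}.
\end{equation}

Next we make the convergence simultaneous in $\beta$. Fix $J$ and rationals $\beta_0$ and $\theta>0$. Let
\[
U=[\beta_0-\theta,\beta_0+\theta],\qquad E_n=\big\{\,|T_n(J)-\beta_0|J||>2\theta\,\big\}.
\]
By \eqref{Tconc}, $\hP_\beta(E_n)\le C\eps^4$ for all $\beta\in U$. The event $E_n$ belongs to the $\sigma$-field on which \eqref{Mn} is the density. Hence, for every $\beta\in U$,
\[
Y(0,0;\beta)\,\Pl_\beta^W(E_n)\le\Theta_n(W):=\E_\Pl\Big[\one_{E_n}\sup_UM_n\Big].
\]
By Theorem \ref{thm:facts}(ii) and Fubini's theorem, $M_n$ is $\P$ almost surely smooth in $\beta$. Consequently
\[
\sup_UM_n\le\frac1{2\theta}\int_UM_n\,d\beta+\int_U|\partial_\beta M_n|\,d\beta.
\]
We have $\E_\P[\one_{E_n}M_n(\beta)]=\hP_\beta(E_n)$. Under $\P$ and given $X$, the factors of $M_n$ are independent with mean one. So Cauchy--Schwarz and Theorem \ref{thm:facts}(iii) give
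\[
\E_\P\big[\one_{E_n}|\partial_\beta M_n|\big]\le\sum_{I\in\D_n}\hE\Big[\one_{E_n}\frac{|\partial_\beta\bZ_I|}{\bZ_I}\Big]\le\hP_\beta(E_n)^{1/2}\sum_{I\in\D_n}\E_\P\Big[\frac{(\partial_\beta\bZ_I)^2}{\bZ_I}\Big]^{1/2}\le C\eps.
\]
Therefore $\E_Q\Theta_n\le C2^{-n}$, and $\sum_n\Theta_n(W)<\infty$ for $Q$ almost every $W$. For such $W$ and every $\beta\in U$, Borel--Cantelli under $\Pl_\beta^W$ shows that $\limsup_n|T_n(J)-\beta|J||\le3\theta$ almost surely. Intersecting over the countably many triples $(J,\beta_0,\theta)$ proves (i).

To prove (ii), fix a $W$ for which (i) holds, and evaluate $T_n(J)$ on a tame process $\mathsf M+\mathsf V$. Each $H_I$ is now a deterministic Borel function of the position at the left endpoint of $I$. Thus $\sum H_I\mathsf M(I)$ is the terminal value of a continuous local martingale that starts at zero and has bracket at most $\langle\mathsf M\rangle_1$. These sums are therefore bounded in probability, uniformly in $n$. By H\"older's inequality,
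\[
2^{-n/4}\Big|\sum H_I\mathsf V(I)\Big|\le\Big(\sum_{I\in\D_n}|\mathsf V(I)|^{4/3}\Big)^{3/4}.
\]
Hence $T_n(J)\to0$ in probability. For $\beta\neq0$, the Borel set $\{T_n(J)\to\beta|J|\}$ is thus null for every tame measure. By (i) it has full $\Pl_\beta^W$ measure.
\end{proof}

\begin{remark}
The sets $\{T_n([0,1])\to\beta\}$ are disjoint for different $\beta$, which recovers the mutual singularity proved in \cite{GGH}. They are also explicit sets separating the polymer from Wiener measure, as asked for in the introduction of \cite{COTX}. Such sets must depend on $W$: by Lemma \ref{lem:shift}, a fixed Wiener null set is almost surely null for the polymer.
\end{remark}

\subsection{The Drift and its $4/3$-Variation}

In this section $\beta$ is fixed. Let $\psi(r,z)=-\partial_z\varrho(r,z)=(z/r)\varrho(r,z)$ for $r>0$, and let $\psi(r,z)=0$ for $r\le0$. By scaling,
\begin{equation}\label{psi}
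|\psi(r,z)|\le Cr^{-1},\qquad\int\psi(r,z)^2\,dz=Cr^{-3/2},\qquad\int|z|\,\psi(r,z)^2\,dz=Cr^{-1}.
\end{equation}
For an interval $I$, and with $W_0$ as in Lemma \ref{lem:shift}, define
\[
K_I(r,z)=\int_I\psi(r-u,z-X_u)\,du,\qquad L_t=W_0(K_{[0,t]}).
\]
We check below that $K_I\in L^2([0,1]\times\R)$ and that $L$ has a continuous version. One can think of $L$ as the drift in \eqref{sde} with $h$ replaced by the solution of the \emph{additive} stochastic heat equation driven by $W_0$. Finally, with $N$ a standard normal, put
\[
\Upsilon=\int_0^1\!\!\int_0^1\varrho(|u-v|,X_u-X_v)\,du\,dv,\qquad\kappa=\E|N|^{4/3}\cdot\E_\Pl\big[\Upsilon^{2/3}\big].
\]
The variable $\Upsilon$ is positive and bounded, so $0<\kappa<\infty$.

\begin{theorem}\label{thm:drift}
There is a continuous process $A=A(W,X)$ such that, for $Q$ almost every $W$, the following hold under $\Pl^W_\beta$.
\begin{enumerate}[i.]
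\item $A$ is adapted to the completion of $(\G_t)$, and $B=X-A$ is a standard Brownian motion in this filtration.
\item Almost surely, $A$ is H\"older continuous of every order less than $3/4$, and $A-\beta L$ is H\"older continuous of every order less than $1$.
\item Almost surely, for all $t\in[0,1]$,
\[
\lim_{n\to\infty}\sum_{I\in\D_n,\ I\subset[0,t]}|A(I)|^{4/3}=\kappa\,|\beta|^{4/3}\,t.
\]
\end{enumerate}
\end{theorem}

This shows that Theorem \ref{thm:sing} is sharp. It becomes false if the sums in the definition of a tame measure are only required to be bounded. It also becomes false if $4/3$ is replaced there by any larger exponent.

\begin{proof}
We work under $\hP_\beta$, and $\|\cdot\|_p$ is the corresponding norm, for any $p\ge2$. Let $\F_t=\sigma(W)\vee\G_t$ and $\F^0_t=\sigma(W_0)\vee\G_t$, both completed. For $I=[s,t]\in\D_n$ put
\[
a(I)=\hE[X(I)\mid\F_s],\qquad g_{I,y}(r,z)=\big(|I|\wedge(r-s)\big)\,\psi(r-s,z-y),\qquad g_I=g_{I,X_s}.
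\]
By \eqref{psi}, the function $g_{I,y}$ is bounded, $\|g_{I,y}\|\le C|I|^{3/4}$, and $\int_0^1|g_I(r,X_r)|\,dr\le C(n+1)2^{-n}$. Lemma \ref{lem:step} below shows that $\|a(I)-\beta W(g_I)\|_p\le C(n+1)2^{-n}$. Combining this with \eqref{shift}, we obtain
\begin{equation}\label{onestep}
\|a(I)-\beta W_0(g_I)\|_p\le C(n+1)2^{-n},\qquad\|a(I)\|_p\le C|I|^{3/4}.
\end{equation}
We will use the following consequence of Burkholder's inequality twice. If $\Delta_J$, for $J\in\D_m$ with $J\subset I$, are martingale differences with $\|\Delta_J\|_p\le C2^{-3m/4}$, then
\begin{equation}\label{md}
\Big\|\sum_J\Delta_J\Big\|_p\le C|I|^{1/2}2^{-m/4}.
\end{equation}

\medskip\noindent\emph{Construction of $A$.}
For $I=[s,t]\in\D_n$ and $m\ge n$, let $a_m(I)$ be the sum of $a(J)$ over $J\in\D_m$ with $J\subset I$. If $J=[u,v]$ has left and right halves $J'$ and $J''$, then
\[
a(J')+a(J'')-a(J)=a(J'')-\hE[a(J'')\mid\F_u].
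\]
So $a_{m+1}(I)-a_m(I)$ is a sum of martingale differences to which \eqref{md} applies. Hence $a_m(I)$ converges in every $L^p$ to an $\F_t$-measurable limit $A(I)$. This limit is additive in $I$ and satisfies
\begin{equation}\label{sew}
\|A(I)-a_m(I)\|_p\le C|I|^{1/2}2^{-m/4},\qquad\hE[A(I)\mid\F_s]=a(I).
\end{equation}
Taking $m=n$ gives $\|A(I)\|_p\le C|I|^{3/4}$. By dyadic chaining, these variables are the increments of a continuous adapted process $A$ with $A_0=0$, which is H\"older of every order less than $3/4$.

By \eqref{sew}, $B=X-A$ is an $(\F_t)$-martingale along dyadic times, and so at all times by continuity in $L^2$. The process $X$ has quadratic variation $t$ and $A$ has quadratic variation zero. By L\'evy's theorem, $B$ is an $(\F_t)$-Brownian motion. This property is expressed by countably many identities between conditional expectations, and $W$ is $\F_0$-measurable. Conditioning on $W$ therefore proves (i).

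\medskip\noindent\emph{Comparison with $L$.}
We have
\[
\int\psi(r-u,z-x)\,\psi(r-v,z-x')\,dz=-\partial_x^2\varrho(2r-u-v,x-x')=-\frac{d}{dr}\varrho(2r-u-v,x-x')
\]
for $r>u\vee v$. Integrating over $r\in(u\vee v,1)$ gives
\begin{equation}\label{cov}
\langle K_I,K_J\rangle=\int_I\!\int_J\big[\varrho(|u-v|,X_u-X_v)-\varrho(2-u-v,X_u-X_v)\big]\,dv\,du.
\end{equation}
Fubini's theorem applies here by \eqref{psi}, because $\int_{u\vee v}^\infty(r-u)^{-3/4}(r-v)^{-3/4}dr=C|u-v|^{-1/2}$. In particular, for every path,
\begin{equation}\label{covbd}
|\langle K_I,K_J\rangle|\le C\int_I\!\int_J|u-v|^{-1/2}\,dv\,du.
\end{equation}
Thus $\|L(I)\|_p\le C|I|^{3/4}$ for all intervals $I$, and $L$ has a continuous version.

Let $J=[s,t]$ be dyadic. The semigroup property gives $\hE[\psi(r-u,z-X_u)\mid\G_s]=\psi(r-s,z-X_s)$ for $s<u<r$. Hence $\hE[K_J\mid\G_s]=g_J$. Since $W_0$ is independent of $X$, it follows that
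\[
\hE[L(J)\mid\F_s^0]=W_0(g_J).
\]
Also, $L(J)$ is $\F^0_t$-measurable. So the variables $L(J)-W_0(g_J)$, $J\in\D_m$, are martingale differences to which \eqref{md} applies. For $I\in\D_n$, summing over $J\in\D_m$ with $J\subset I$, we write
\[
A(I)-\beta L(I)=\big[A(I)-a_m(I)\big]+\sum_J\big[a(J)-\beta W_0(g_J)\big]+\beta\sum_J\big[W_0(g_J)-L(J)\big].
\]
By \eqref{sew}, \eqref{onestep} and \eqref{md}, its norm is at most $C|I|^{1/2}2^{-m/4}+C(m+1)|I|$. The choice $m=2n$ yields
\[
\|A(I)-\beta L(I)\|_p\le C(n+1)2^{-n}.
\]
As $p$ is arbitrary, dyadic chaining proves (ii).

\medskip\noindent\emph{The variation.}
By (ii), $\sum_{I\in\D_n}|A(I)-\beta L(I)|^{4/3}\to0$. By the triangle inequality in $\ell^{4/3}$ and monotonicity in $t$, it is enough to prove, for each dyadic $t$, that almost surely
\[
F_n:=\sum_{I\in\D_n,\ I\subset[0,t]}|L(I)|^{4/3}\longrightarrow\kappa t.
\]
Put $\eps=2^{-n}$. Given $X$, the vector $(L(I))_{I\in\D_n}$ is centered Gaussian with covariance matrix $(\langle K_I,K_J\rangle)$. By \eqref{covbd} the absolute row sums of this matrix are at most $C\eps$, and hence so is its operator norm. The Gaussian Poincar\'e inequality gives
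\[
\Var(F_n\mid X)\le C\eps\sum_{I\in\D_n}\hE\big[|L(I)|^{2/3}\mid X\big]\le C\eps\cdot\eps^{-1}\cdot\eps^{1/2}=C\eps^{1/2}.
\]
This is summable in $n$, so $F_n-\hE[F_n\mid X]\to0$ almost surely. Furthermore,
\[
\hE[F_n\mid X]=\E|N|^{4/3}\sum_{I\subset[0,t]}\|K_I\|^{4/3}.
\]
By \eqref{cov} and Brownian scaling, $\|K_I\|^2=\eps^{3/2}\Upsilon_I-e_I$, where the $\Upsilon_I$ are independent copies of $\Upsilon$. If $I$ is the $j$th interval of $\D_n$ from the right, then $0\le e_I\le C\eps^{3/2}j^{-1/2}$. Replacing each $\|K_I\|^{4/3}$ by $\eps\Upsilon_I^{2/3}$ therefore changes the sum by at most
\[
\sum_Ie_I^{2/3}\le C\eps\sum_{j\le1/\eps}j^{-1/3}\le C\eps^{1/3}.
\]
Finally, for large $n$, the sum $\eps\sum_{I\subset[0,t]}\Upsilon_I^{2/3}$ has mean $t\E_\Pl[\Upsilon^{2/3}]$ and variance $O(\eps)$. It therefore converges almost surely to its mean, which proves (iii).
\end{proof}

It remains to prove the estimate on the mean of a single step.

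\begin{lemma}\label{lem:step}
For $p\geq2$ there is a constant $C$ such that, for all $n$ and all $I\in\D_n$,
\[
\|a(I)-\beta W(g_I)\|_{L^p(\hP_\beta)}\le C(n+1)2^{-n}.
\]
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|_p$ is the norm of $L^p(Q)$. Write $I=[s,t]$ and $\eps=2^{-n}$. For $r<t$ put
\[
\Xi(r,y)=\int(x-y)\,\mZ(r,y;t,x)\,Y(t,x)\,dx.
\]
By \eqref{fdd}, $a(I)=\Xi(s,X_s)/Y(s,X_s)$. Also by \eqref{fdd}, if $F(y)\ge0$ depends only on the noise after time $s$, then
\[
\hE F(X_s)=\int\varrho(s,y)\,\E_Q[Y(s,y)F(y)]\,dy,
\]
with $\varrho(0,\cdot)=\delta_0$. By Cauchy--Schwarz and the negative moments of $Y$, it is therefore enough to show that, for all $p\geq2$ and uniformly in $y$,
\begin{equation}\label{goal}
\|\Xi(s,y)-\beta Y(s,y)W(g_{I,y})\|_p\le C(n+1)\eps.
\end{equation}

Insert the equation for $\mZ$ from Theorem \ref{thm:facts}(v) into the definition of $\Xi(s,y)$. The factor $Y(t,x)$ depends only on the noise after time $t$, so it may be moved inside the backward integral. The stochastic Fubini theorem, justified by Theorem \ref{thm:facts}(iii), and Chapman--Kolmogorov give
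\begin{align*}
\Xi(s,y)={}&\int(x-y)\varrho(\eps,x-y)Y(t,x)\,dx\\
&+\beta\int_s^t\!\!\int\varrho(r-s,z-y)\big[\Xi(r,z)+(z-y)Y(r,z)\big]W(dr\,dz).
\end{align*}
In the first term we insert the equation for $Y$. The formula for the mean of a Brownian bridge gives
\[
\int(x-y)\varrho(\eps,x-y)\varrho(r-t,z-x)\,dx=\eps\,\psi(r-s,z-y),\qquad r>t.
\]
We arrive at
\begin{equation}\label{Xi}
\Xi(s,y)=\beta\int_s^1\!\!\int g_{I,y}(r,z)Y(r,z)\,W(dr\,dz)+\beta\int_s^t\!\!\int\varrho(r-s,z-y)\,\Xi(r,z)\,W(dr\,dz).
\end{equation}
This derivation is valid for every $s<t$, dyadic or not.

Minkowski's inequality gives $\|\Xi(r,z)\|_p\le C(t-r)^{1/2}$. Using this in \eqref{Xi}, together with \eqref{bdg} and \eqref{psi}, improves the bound to $\|\Xi(r,z)\|_p\le C(t-r)^{3/4}$. A second application of \eqref{bdg} then bounds the last term of \eqref{Xi} by $C(\eps^{1/2}\eps^{3/2})^{1/2}=C\eps$.

For the first term of \eqref{Xi}, let $\delta_j=2^j\eps$ and $s_j=(s+\delta_j)\wedge1$ for $0\le j\le n$, and let $s_{-1}=s$. Let $g_j$ be the restriction of $g_{I,y}$ to the times in $(s_{j-1},s_j]$. By \eqref{psi},
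\[
\|g_j\|^2\le C\eps^2\delta_j^{-1/2},\qquad\iint|z-y|\,g_j(r,z)^2\,dr\,dz\le C\eps^2.
\]
Since $Y(s_j,y)$ depends only on the noise after time $s_j$,
\begin{align*}
\iint g_jY\,W(dr\,dz)-Y(s,y)W(g_j)={}&\iint g_j(r,z)\big[Y(r,z)-Y(s_j,y)\big]W(dr\,dz)\\
&+\big[Y(s_j,y)-Y(s,y)\big]W(g_j).
\end{align*}
By \eqref{bdg} and Theorem \ref{thm:facts}(v), the first term on the right has squared norm at most $C\iint g_j^2\,(\delta_j^{1/2}+|z-y|)\,dr\,dz\le C\eps^2$. By Cauchy--Schwarz, the second has norm at most $C\delta_j^{1/4}\cdot\eps\delta_j^{-1/4}=C\eps$. Summing over the $n+1$ values of $j$ proves \eqref{goal}.
\end{proof}

\subsection{The Rate of Singularity}

Theorem 4.5 of \cite{AKQ} states that $M_n(\beta)\to0$, $\P$ almost surely, when $\beta>0$. The case $\beta'=0$ of the next theorem gives the exact rate. The case $\beta'=\beta$ gives the growth of the same densities along a polymer path.

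\begin{theorem}\label{thm:rate}
Fix $\beta,\beta'\in\R$. For $Q$ almost every $W$, and $\Pl^W_{\beta'}$ almost surely,
\[
\lim_{n\to\infty}2^{-n/2}\log M_n(\beta)=\frac{\sqrt\pi}{4}\,\beta\,(2\beta'-\beta).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:facts}(ii), the pairs $(\bZ_I(\beta),\bZ_I(\beta'))$, $I\in\D_n$, are independent and identically distributed under $\P$. The density \eqref{Mn} is a product, so the same is true under $\hP_{\beta'}$, where each pair has its law weighted by $\bZ_I(\beta')$.

Put $\eps=2^{-n}$ and $w=\bZ_I(\beta)-1$. Taylor's theorem gives
\[
\big|\log(1+w)-w+\tfrac12w^2\big|\le|w|^3\big(1+(1+w)^{-3}\big).
\]
By parts (iii) and (iv) of Theorem \ref{thm:facts}, in every $L^p(\P)$ we have
\[
w=\beta\zeta+O(\eps^{1/2}),\qquad\bZ_I(\beta')=1+\beta'\zeta+O(\eps^{1/2}),\qquad\log\bZ_I(\beta)=w-\tfrac12w^2+O(\eps^{3/4}).
\]
Since $\E_\P w=0$ and $\E_\P\zeta^2=\frac{\sqrt\pi}2\eps^{1/2}$, it follows that
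\[
\E_\P\big[\bZ_I(\beta')\log\bZ_I(\beta)\big]=\frac{\sqrt\pi}{2}\Big(\beta\beta'-\frac{\beta^2}{2}\Big)\eps^{1/2}+O(\eps^{3/4}),\qquad\E_\P\big[\bZ_I(\beta')\log^2\bZ_I(\beta)\big]=O(\eps^{1/2}).
\]
Under $\hP_{\beta'}$, the mean of $\eps^{1/2}\log M_n(\beta)$ is therefore within $O(\eps^{1/4})$ of the stated limit, and its variance is $O(\eps^{1/2})$. Chebyshev's inequality and Borel--Cantelli finish the proof.
\end{proof}

\section{Generalizations}

\subsection{Point-to-Point Polymers}

The polymer from $(s,y)$ to $(t,x)$ is defined by \eqref{fdd} with $(t_0,x_0)=(s,y)$, and with $\mZ(\cdot,\cdot\,;t,x)$ in place of $Y$. Let $J=[u,v]$ be a dyadic interval contained in $(s,t)$. Comparing finite dimensional distributions, we see that the law of this polymer restricted to $J$ has density
\[
\frac{\mZ(s,y;u,X_u)\,\mZ(v,X_v;t,x)\,Y(0,0)}{\mZ(0,0;u,X_u)\,Y(v,X_v)\,\mZ(s,y;t,x)}
\]
with respect to the restriction of $\Pl_\beta^W$. The statistic $T_n(J)$ depends only on the path in $J$, so it converges to $\beta|J|$ under the point-to-point measure as well. The proof of Theorem \ref{thm:sing}(ii) now applies unchanged. Thus, outside a single null set of environments, every point-to-point polymer with $\beta\neq0$ is singular with respect to every tame measure on $C([s,t])$.

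\subsection{Spatially Correlated Noise}

Now let $W$ be a centered Gaussian noise on $[0,1]\times\R^d$ that is white in time and homogeneous in space. Its spatial covariance is a nonnegative, nonnegative definite tempered measure $f$. Its spectral measure $\mu$ is normalized by $\E W(\varphi)^2=\iint|\hat\varphi(r,\xi)|^2\mu(d\xi)\,dr$, and we assume Dalang's condition $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$.

Fix $\beta>0$. The polymer in this environment is constructed in \cite{COTX}. We use only two facts about it, and assume both. The partition functions are given by \eqref{chaos}. Almost surely $Y(0,0)>0$ and \eqref{fdd} defines a probability measure $\Pl^W_\beta$ on $C([0,1];\R^d)$.

It is shown in \cite{COTX} that $\Pl_\beta^W$ is equivalent to Wiener measure when $\mu(\R^d)<\infty$, and singular with respect to it otherwise. In the first case it is a semimartingale law, by Girsanov's theorem. The next theorem shows that in the second case it is singular with respect to all such laws.

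\begin{theorem}\label{thm:colored}
Suppose that $\mu(\R^d)=\infty$. Then, for $Q$ almost every $W$, the measure $\Pl^W_\beta$ is singular with respect to the law of every continuous $\R^d$-valued semimartingale.
\end{theorem}

\begin{proof}
The divergence of $\mu$ may be arbitrarily slow, so we adapt the test to $\mu$. On each short time block we use only a set of high frequencies whose effect on the path is a small perturbation.

Through the Fourier transform, regard $W$ as an isonormal process on the real Hilbert space $\mathcal H$ of functions $q\in L^2(dr\otimes\mu)$ with $q(r,-\xi)=\overline{q(r,\xi)}$. Let $e_x(\xi)=e^{-i\xi\cdot x}$, and define $\P$ and $\hP_\beta$ as before. Suppose that $q$ has bounded support in $\xi$. Then $\langle q(r,\cdot),e_x\rangle_{L^2(\mu)}$ is bounded, uniformly in $x$, by an integrable function of $r$. The proof of Lemma \ref{lem:shift} gives \eqref{laplace} for $\mathcal E(q)$, with $\langle q(r,\cdot),e_{X_r}\rangle_{L^2(\mu)}$ in place of $\varphi(r,X_r)$.

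\medskip\noindent\emph{Choice of frequencies.}
Let $\delta=2^{-n}$ and $c_0=1/(16\pi d)$. For all large $n$ there is a bounded symmetric Borel set $\Lambda\subset\{|\xi|^2\ge2/\delta\}$ with
\[
c:=\beta^2\delta\,\mu(\Lambda)\in[c_0/2,c_0].
\]
To see this, note that $\int e^{-r|\xi-\xi_0|^2}\mu(d\xi)$ is maximal at $\xi_0=0$, because $f\ge0$. Letting $r\to\infty$ shows that every atom of $\mu$ has mass at most $\mu(\{0\})$. The region $\{|\xi|^2\ge2/\delta\}$ has infinite mass, so it can be cut into bounded symmetric pieces of mass at most $2\mu(\{0\})+1$. When $\delta$ is small, adding such pieces one at a time brings $c$ into the required range.

For $I\in\D_n$ put
\[
G_I=\beta\,W\big(\one_I(r)\one_\Lambda(\xi)e_{X_r}(\xi)\big),\qquad D_I=e^{G_I-c/2}.
\]
Under $\P$ and given $X$, the $G_I$ are independent centered Gaussians of variance $c$. Consider the $\sigma$-field generated by $X$ and the noise at frequencies in $\Lambda$. By \eqref{laplace} and the Cameron--Martin formula, $\hP_\beta$ has density $\prod_ID_I$ with respect to $\P$ on this $\sigma$-field.

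\medskip\noindent\emph{The test on one block.}
Choose $\eps=2^{-m}\le\delta/2$ so that $\eps|\xi|^2\le1/10$ on $\Lambda$. Let $I=[u,v]\in\D_n$. For $J=[s,s+\eps]\in\D_m$ contained in the left half of $I$, and for $1\le j\le d$, put
\[
q_{J,j,y}(r,\xi)=\one_{(s,v]}(r)\one_\Lambda(\xi)\,\big(\eps\wedge(r-s)\big)\,(-i\xi_j)\,e^{-(r-s)|\xi|^2/2}\,e_y(\xi).
\]
Since $\Lambda$ is bounded, $y\mapsto W(q_{J,j,y})$ has a continuous version. Define
\[
S_I=\sum_{J,j}\sgn\big(W(q_{J,j,X_s})\big)\,X^j(J).
\]
Under $\P$, the variable $S_I$ is a centered Gaussian of variance $d\delta/2$. A Gaussian integration by parts in the path gives
\[
\E_\P\big[G_IX^j(J)\mid W,\G_s\big]=\beta\,W(q_{J,j,X_s}).
\]
Hence $\E_\P[G_IS_I]=\beta\sqrt{2/\pi}\sum_{J,j}\|q_{J,j,0}\|$. Keeping only the times with $\eps\le r-s\le\delta/2$, we find
\[
\Big(\sum_j\|q_{J,j,0}\|\Big)^2\ge\sum_j\|q_{J,j,0}\|^2\ge\eps^2\int_\Lambda\big(e^{-\eps|\xi|^2}-e^{-\delta|\xi|^2/2}\big)\mu(d\xi)\ge\tfrac12\eps^2\mu(\Lambda).
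\]
There are $\delta/(2\eps)$ intervals $J$, so $\E_\P[G_IS_I]\ge\sqrt{c\delta}/(2\sqrt\pi)$. Moreover, $\E_\P(D_I-1-G_I)^2=e^c-1-c\le c^2$. By Cauchy--Schwarz and the choice of $c_0$,
\[
\E_\P[D_IS_I]\ge\frac{\sqrt{c\delta}}{2\sqrt\pi}-c\sqrt{d\delta}\ge\frac{\sqrt{c\delta}}{4\sqrt\pi}\ge c_1\sqrt\delta,\qquad\E_\P[D_IS_I^2]\le C\delta.
\]
Here $c_1>0$ and $C$ depend only on $d$.

\medskip\noindent\emph{Summing over blocks.}
Under $\P$ and given $X$, the pairs $(D_I,S_I)$ are independent. By spatial homogeneity, the conditional law of each pair depends only on the increments of $X$ in $I$. The pairs are therefore independent under $\P$. Since the density is $\prod_ID_I$, the $S_I$ are independent under $\hP_\beta$, with means at least $c_1\sqrt\delta$ and variances at most $C\delta$. Thus
\[
T_n'=2^{-n/2}\sum_{I\in\D_n}S_I
\]
has mean at least $c_1$ and variance at most $C2^{-n}$. By Borel--Cantelli, for $Q$ almost every $W$ we have $\liminf_nT'_n\ge c_1$, $\Pl_\beta^W$ almost surely.

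Fix such a $W$. Then $\sum_IS_I$ is the integral against $X$ of a predictable process whose coordinates are bounded by one. Under any semimartingale law these integrals are bounded in probability, so $T'_n\to0$ in probability. The set $\{\liminf_nT_n'\ge c_1\}$ is therefore null for every such law.
\end{proof}

\end{document}
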